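\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On degeneration of algebras: a proof without curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The multiplication of an algebra can degenerate as a tensor, with independent linear maps acting on its two inputs and its output, or as an algebra, with a single change of basis.
Bl\"aser and Lysikov proved that these notions agree when the algebra is associative and the limit is unital.
Their theorem connects tensors of minimal border rank with smoothable algebras.

We give a short proof directly from the definitions.
It consists of one identity in an associative algebra and the continuity of one rational map.
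It does not need Strassen's description of degenerations by curves, and it works over every field.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $n$.
A tensor $t \in V^* \otimes V^* \otimes V$ is the same thing as a bilinear map $V \times V \to V$.
Its \emph{rank} is the least $r$ for which we can write
\[ t(x,y) = \sum_{s=1}^r f_s(x)\, g_s(y)\, w_s \]
with linear forms $f_s, g_s$ and vectors $w_s$.
Its \emph{border rank} is the least $r$ for which $t$ lies in the closure of the set of tensors of rank at most $r$.
Both quantities measure the cost of evaluating $t$ (see~\cite{bcs}).

A multiplication with an identity element has border rank at least $n$.
If equality holds, it is said to have \emph{minimal border rank}.
The best known example is the tensor behind the matrix multiplication algorithm of Coppersmith and Winograd~\cite{cw}.
Bl\"aser and Lysikov~\cite{bl} showed that the unital multiplications of minimal border rank are exactly the smoothable algebras.
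They deduced this from their main theorem~\cite[Thm.~3.2]{bl}: a unital bilinear map which is a degeneration of the structure tensor of an associative algebra $A$ of the same dimension is also a limit of algebras isomorphic to $A$.
An account of this circle of ideas is given in~\cite[\S 5.6]{landsberg}.
Recently, Chang, Gesmundo and Zuiddam~\cite{cgz} used the theorem to compare structure tensors of higher order.

The original proof starts from a theorem of Strassen~\cite{strassen87}, by which every degeneration is realized by a triple of matrices over the field $k(\varepsilon)$ of rational functions.
This step rests on the geometry of algebraic curves (see~\cite[Ch.~20]{bcs}).
The proof then introduces groups acting on such triples, modifies the triple three times while keeping its limit fixed, and finally passes from $k(\varepsilon)$ back to orbit closures.
For the commutative algebra $A = k^n$ there is also an approach through commuting matrices and modules~\cite{lm,jlp}.

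In this note we prove the full theorem without curves, field extensions or groups acting on triples.
We use a single rational map $t \mapsto \hat t$ on the space of tensors.
It fixes the given unital map, and wherever it is defined it sends restrictions of $A$ to algebras isomorphic to $A$.
The theorem follows by continuity.
The whole argument is contained in \S\ref{sec-normalization} and \S\ref{sec-main} and uses no outside results.

The algebraic ingredients are classical.
The construction of $\hat t$ is due to Albert~\cite{albert} and is often called Kaplansky's trick~\cite{kaplansky}.
It also appears in~\cite[Lemma~3.5]{bl}, where it is applied to an individual tensor after the main theorem has been proved.
Our Lemma~\ref{lemma-albert} is an explicit form of Albert's theorem that a unital isotope of an associative algebra is isomorphic to it.
Normalizing by one invertible slice and then passing to a limit is familiar from Strassen's equations for border rank~\cite{strassen83,lm}.
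Our contribution is the observation that Albert's two-sided normalization, regarded as a function of the tensor, carries his theorem from orbits to their closures.

\section{Preliminaries}

\subsection{Notation and basic definitions}

Throughout, $k$ is an arbitrary field and all vector spaces have finite dimension.
We use the Zariski topology, whose open sets are the unions of sets $\{f \neq 0\}$ with $f$ a polynomial.

A bilinear map $\varphi$ on $V$ is \emph{unital} if some $e \in V$ satisfies $\varphi(x,e) = \varphi(e,x) = x$ for every $x$.
The letter $A$ stands for an associative algebra and also for its multiplication.
For $a \in A$ we put $L_a x = ax$ and $R_a x = xa$.
The algebra $k^n$ has coordinatewise multiplication.

\subsection{Degeneration of tensors and algebras}

We follow the definitions of~\cite[\S 2]{bl}.
Let $t$, $\varphi$ and $\psi$ be bilinear maps on $V$.
We call $t$ a \emph{restriction} of $\psi$ if
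\[ t(x,y) = H\psi(Fx, Gy) \]
for some linear maps $F, G, H \colon V \to V$.
If these can be chosen invertible, $t$ is \emph{equivalent} to $\psi$.
We call $t$ \emph{isomorphic} to $\psi$ if $t(Sx,Sy) = S\psi(x,y)$ for some invertible linear map $S$.

The map $\varphi$ is a \emph{degeneration} of $\psi$, written $\varphi \trianglelefteq \psi$, if it lies in the closure of the set of restrictions of $\psi$.
It is an \emph{algebraic degeneration} of $\psi$, written $\varphi \trianglelefteq_{\mathrm a} \psi$, if it lies in the closure of the set of maps isomorphic to $\psi$.
A unital algebraic degeneration of $k^n$ is called \emph{smoothable}.

\section{Degenerations of associative algebras}

\subsection{Normalization of bilinear maps}
\label{sec-normalization}

Fix a vector $e \in A$.
Every bilinear map $t$ on the space $A$ gives two linear maps
\[ P_t x = t(x,e), \qquad Q_t y = t(e,y). \]
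On the open set $\mathbf U$ where $\Delta(t) = \det P_t \cdot \det Q_t$ is nonzero, define
\[ \hat t(x,y) = t(P_t^{-1} x,\, Q_t^{-1} y). \]
By Cramer's rule, the coordinates of $\hat t$ are polynomials in $t$ divided by $\Delta(t)$.
Hence $t \mapsto \hat t$ is continuous on $\mathbf U$.

\begin{lemma}
\label{lemma-albert}
Suppose that $t(x,y) = H(Fx \cdot Gy)$ lies in $\mathbf U$.
Put $a = Fe$ and $b = Ge$.
Then $Sx = H(axb)$ is an isomorphism from $A$ to $\hat t$.
\end{lemma}
\begin{proof}
The maps $P_t = H R_b F$ and $Q_t = H L_a G$ are invertible.
Hence so are all their factors, and so is $S = H R_b L_a = H L_a R_b$.
Cancelling gives $P_t^{-1} S = F^{-1} L_a$ and $Q_t^{-1} S = G^{-1} R_b$.
Therefore
\[ \hat t(Sx, Sy) = t\bigl(F^{-1}(ax),\, G^{-1}(yb)\bigr) = H(ax \cdot yb) = S(xy). \qedhere \]
\end{proof}

\subsection{Main theorem}
\label{sec-main}

\begin{theorem}[Bl\"aser and Lysikov~\cite{bl}]
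\label{thm-main}
For an associative algebra $A$ and a unital bilinear map $\varphi$ on the space $A$, the relations $\varphi \trianglelefteq A$ and $\varphi \trianglelefteq_{\mathrm a} A$ are equivalent.
\end{theorem}
\begin{proof}
Maps isomorphic to $A$ are restrictions of $A$, so $\varphi \trianglelefteq_{\mathrm a} A$ implies $\varphi \trianglelefteq A$.

Conversely, let $\varphi \trianglelefteq A$, and take for $e$ the identity element of $\varphi$.
Then $P_\varphi = Q_\varphi = \operatorname{id}$, so $\varphi \in \mathbf U$ and $\hat\varphi = \varphi$.
Let $\mathbf W$ be any open neighbourhood of $\varphi$.
By continuity, $\{ t \in \mathbf U \mid \hat t \in \mathbf W \}$ is also an open neighbourhood of $\varphi$, so it contains a restriction $t$ of $A$.
By Lemma~\ref{lemma-albert}, the map $\hat t \in \mathbf W$ is isomorphic to $A$.
Thus every neighbourhood of $\varphi$ contains a map isomorphic to $A$, which means $\varphi \trianglelefteq_{\mathrm a} A$.
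\end{proof}

In~\cite{bl} the field is algebraically closed and $A$ is assumed to be unital.
Neither assumption was used above.
The same proof also applies to closures in the Euclidean topology over $\mathbb R$ or $\mathbb C$.

The isomorphism $S$ has the same shape as the operator reached at the end of the proof in~\cite{bl}, whose use of symmetries is credited there to de~Groote~\cite{degroote}.
The saving comes from taking the limit of $\hat t$, which depends only on $t$.
The maps $F$, $G$, $H$ and $S$ are needed for one $t$ at a time, so we never have to arrange them in a family.

If a family is already given, the lemma converts it by a closed formula.
In particular, the constructive content of the original proof is retained.
Below, $O(\varepsilon)$ denotes a term whose coordinates are rational functions vanishing at $\varepsilon = 0$.

\begin{corollary}
\label{cor-explicit}
Let $\varphi$ have identity element $e$, and let $\mathcal F, \mathcal G, \mathcal H$ be linear maps on $A \otimes k(\varepsilon)$ such that
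$\mathcal H(\mathcal F x \cdot \mathcal G y) = \varphi(x,y) + O(\varepsilon)$ for all $x, y \in A$.
Then the map $\mathcal S x = \mathcal H(\mathcal F e \cdot x \cdot \mathcal G e)$ is invertible, and
\[ \mathcal S(\mathcal S^{-1} x \cdot \mathcal S^{-1} y) = \varphi(x,y) + O(\varepsilon) \quad \text{for all } x, y \in A. \]
\end{corollary}
\begin{proof}
Put $t(x,y) = \mathcal H(\mathcal F x \cdot \mathcal G y)$.
The maps $P_t$ and $Q_t$ have the form $\operatorname{id} + O(\varepsilon)$, so they have inverses of the same form.
Hence $\hat t = \varphi + O(\varepsilon)$.
Now apply Lemma~\ref{lemma-albert} over the field $k(\varepsilon)$.
\end{proof}

\subsection{Tensors of minimal border rank}

For completeness we recall how the classification in~\cite{bl} follows from the theorem.
A bilinear map $t$ on $k^n$ is \emph{binding} if there are vectors $e$ and $f$ for which $P = t(\,\cdot\,, f)$ and $Q = t(e, \,\cdot\,)$ are invertible.

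\begin{corollary}[Bl\"aser and Lysikov~\cite{bl}]
A unital bilinear map on $k^n$ has border rank $n$ exactly when it is smoothable.
A binding map on $k^n$ has border rank $n$ exactly when it is equivalent to a smoothable algebra.
\end{corollary}
\begin{proof}
For fixed $e$, the polynomial $\det t(e, \,\cdot\,)$ vanishes on all tensors of rank less than $n$.
So binding maps, and in particular unital maps, have border rank at least $n$.
The tensors of rank at most $n$ are the restrictions of $k^n$, so Theorem~\ref{thm-main} with $A = k^n$ gives the first claim.

A binding map $t$ is equivalent to the map $t(P^{-1}x, Q^{-1}y)$, which has the identity element $Pe = t(e,f) = Qf$.
Equivalence preserves border rank, so the second claim follows from the first.
\end{proof}

\subsection{Example: the Coppersmith--Winograd algebra}

Consider the algebra with basis $1, x_1, \dots, x_q, z$ and products $x_i x_j = \delta_{ij} z$ and $x_i z = z x_i = z^2 = 0$.
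Its structure tensor is equivalent to the Coppersmith--Winograd tensor~\cite[\S 3.4]{bl}.
Write its elements as $u = u_0 + \sum_i u_i x_i + u_{q+1} z$, with all sums running from $1$ to $q$.
A minor variant of the approximate algorithm of~\cite{cw} uses the following maps to and from $k(\varepsilon)^{q+2}$:
\begin{align*}
\mathcal F u &= \Bigl(u_0 + \varepsilon u_1,\ \dots,\ u_0 + \varepsilon u_q,\ u_0 + \varepsilon^2 \sum_i u_i,\ u_0 + \varepsilon^3 u_{q+1}\Bigr), \\
\mathcal H(p, r, s) &= s + \sum_i \frac{p_i - s}{\varepsilon}\, x_i + \Bigl( \sum_i \frac{p_i - s}{\varepsilon^2} - \frac{r - s}{\varepsilon^3} \Bigr) z,
\end{align*}
where $p = (p_1, \dots, p_q)$.
Put $c_j = u_0 v_j + u_j v_0$.
The coordinatewise product $(p,r,s) = \mathcal F u \cdot \mathcal F v$ satisfies $s = u_0 v_0 + O(\varepsilon^3)$ and
\[
p_i - s = \varepsilon c_i + \varepsilon^2 u_i v_i + O(\varepsilon^3), \qquad
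r - s = \varepsilon^2 \sum_i c_i - \varepsilon^3 c_{q+1} + O(\varepsilon^4).
\]
Hence $\mathcal H(\mathcal F u \cdot \mathcal F v) = uv + O(\varepsilon)$.

Since $\mathcal F 1 = (1, \dots, 1)$, Corollary~\ref{cor-explicit} with $\mathcal G = \mathcal F$ gives $\mathcal S = \mathcal H$.
So the output map of the algorithm is already a change of basis that degenerates $k^{q+2}$ to this algebra.

\end{document}
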